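\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Self-binding of a one-dimensional Fermi mixture with a contact interaction and a large mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two species of fermions on the line, of masses $m$ and $M$, coupled by an attractive $\delta$-interaction. Let $G(K)$ be the lowest energy of $K$ light particles and an arbitrary number of heavy ones. We prove that, as soon as $M/m$ exceeds a universal constant,
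\[
G(K_1+K_2)\le G(K_1)+G(K_2)-\sigma\quad\text{for all }K_1,K_2\ge1,
\]
with $\sigma>0$ independent of $K_1$ and $K_2$. At each such mass ratio and for every $K$ there is a bound cluster of $K$ light and $N\asymp(M/m)^{1/3}K$ heavy particles, and its energy and length grow linearly in $K$. Thus a two-component Fermi system with zero-range forces can be self-bound in the thermodynamic limit, as Givois, Tononi and Petrov predicted from a mean-field theory.
\end{abstract}

\section{Introduction}

Many-body Schr\"odinger operators with zero-range interactions are the standard models of ultracold atomic gases. A mixture of $K$ fermions of mass $m$ and $N$ fermions of mass $M$ moving on a line is described by the formal expression
\begin{equation}\label{eq-phys}
-\frac1{2m}\sum_{i=1}^K\partial_{x_i}^2-\frac1{2M}\sum_{j=1}^N\partial_{y_j}^2-g\sum_{i,j}\delta(x_i-y_j),\qquad g>0,
\end{equation}
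acting on functions antisymmetric in the $x_i$ and, separately, in the $y_j$. The interaction is supported by a union of hyperplanes. The operator is defined through the closed semibounded form
\[
\int_{\RR^{K+N}}\Big(\frac{|\nabla_x\Psi|^2}{2m}+\frac{|\nabla_y\Psi|^2}{2M}\Big)-g\sum_{i,j}\int_{\RR^{K+N-1}}\big|\Psi|_{x_i=y_j}\big|^2
\]
on the functions in $H^1(\RR^{K+N})$ having this symmetry, cf.~\cite{BEKS}.

The attraction in \eqref{eq-phys} competes with the Pauli principle, and the outcome depends on $M/m$. For equal masses the model is solved by the Bethe ansatz \cite{Ga,Ya}, and the only bound complexes are pairs. In higher dimension, Goto \cite{Go} recently proved that the lowest energy of a balanced equal-mass system with positive scattering length is that of free pairs. For unequal masses, numerical calculations show that one light particle on the line binds $2$, $3$, $4$ and $5$ heavy ones when $M/m$ exceeds $1$, $1.76$, $4.2$ and $12.0$, respectively \cite{KMS,TGP}.

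Givois, Tononi and Petrov \cite{GTP} asked whether a two-component Fermi mixture with zero-range interactions can be \emph{self-bound in the thermodynamic limit}. They replaced \eqref{eq-phys} by a mean-field functional, with the Thomas--Fermi approximation for the heavy particles, and found numerically that clusters stick together and form chains. The same approach in the plane gives no binding for two light particles \cite{GP}. At zero chemical potential of the heavy particles, minimizing the functional of \cite{GTP} over their density leads, after a scaling, to the problem
\[
J(K):=\inf\int_\RR\Big(\sum_{i=1}^K|u_i'|^2-\frac23\Big(\sum_{i=1}^K|u_i|^2\Big)^{3/2}\Big)dx,\qquad\langle u_i,u_l\rangle=\delta_{il}.
\]
Such problems, with a general exponent in place of $3/2$, were studied by Gontier, Lewin and Nazar \cite{GLN}; see \cite{CGLW} for recent results on exponents close to $2$. Their range of exponents includes the following case.

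\begin{prop}[\cite{GLN}]\label{prop-gln}
One has $J(K_1+K_2)<J(K_1)+J(K_2)$ for all $K_1,K_2\ge1$.
\end{prop}

This does not answer the question for \eqref{eq-phys}. A mean-field approximation controls the energy up to an error proportional to $K$, with a coefficient that is small for large $M/m$. The energy gained by joining two one-dimensional clusters is a boundary term, which does not grow with $K$. At a fixed mass ratio the error therefore exceeds the gain for all large $K$. We are not aware of an earlier proof of binding for \eqref{eq-phys} with any $K,N\ge2$.

In this paper we answer the question affirmatively for the operator \eqref{eq-phys} itself, at every sufficiently large mass ratio. We never approximate the total energy. We take two almost minimizing many-body states of arbitrary size, show that they obey the mean-field equations near their ends, and join the ends by an operation which leaves the rest of both states unchanged. The unknown bulk energies then cancel exactly. The gain at the junction comes from the mechanism found in \cite{GLN}, namely that overlapping tails lower the nonlinear term by more than the cost of orthogonalization. We need this mechanism for half-infinite systems and in a local form, and we prove it in that setting without using Proposition~\ref{prop-gln}.

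\section{Main results and scheme of the proof}\label{sec-main}

Put $h:=(\pi^2m/M)^{1/3}$. With $h/(2mg)$ as the unit of length and $2mg^2/h^2$ as the unit of energy, the operator \eqref{eq-phys} becomes
\[
H_{K,N}=-\sum_{i=1}^K\partial_{x_i}^2-\frac{h^3}{\pi^2}\sum_{j=1}^N\partial_{y_j}^2-h\sum_{i,j}\delta(x_i-y_j).
\]
Let $E(K,N)$ be the bottom of its spectrum, with $E(K,0)=E(0,N)=0$. For $\mu\ge0$ set
\[
G_\mu(K):=\inf_{N\ge0}\big(E(K,N)+\mu hN\big).
\]
This quantity is finite, see \eqref{eq-stab} below. It is subadditive in $K$, as one sees by placing compactly supported test functions far apart.

\begin{theorem}\label{thm1}
There are $h_0,\mu_0,\sigma>0$ such that
\[
G_\mu(K_1+K_2)\le G_\mu(K_1)+G_\mu(K_2)-\sigma
\]
for all $h\in(0,h_0]$, $\mu\in[0,\mu_0]$ and $K_1,K_2\ge1$.
\end{theorem}

In other words, $G_\mu-\sigma$ is subadditive. The bulk energy $e_\mu:=\lim G_\mu(K)/K$ therefore satisfies
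\[
G_\mu(K)\ge e_\mu K+\sigma\quad\text{for all }K\ge1.
\]
Thus the system has a positive surface energy, and no gas of clusters of bounded size attains the bulk energy.

The second result describes the clusters. We denote by $x_{(1)}\le\dots\le x_{(K)}$ the ordered positions of the light particles and put $d_i:=x_{(i+1)}-x_{(i)}$.

\begin{theorem}\label{thm2}
There are $h_1,c,C>0$ such that for every $h\in(0,h_1]$ and every $K\ge1$ one can find $N$ with $cK\le hN\le CK$ and the following properties.
\begin{itemize}
\item[\rm(i)] After removal of the center of mass, $E(K,N)$ is an eigenvalue of $H_{K,N}$ lying at least $ch$ below the essential spectrum, and $-CK\le E(K,N)\le-cK$.
\item[\rm(ii)] The expectations in any associated normalized eigenfunction satisfy
\[
\langle e^{cd_i}\rangle\le C\quad(1\le i<K),\qquad c(K-1)\le\langle x_{(K)}-x_{(1)}\rangle\le C(K-1).
\]
\end{itemize}
\end{theorem}

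The proof uses compactness and gives no numerical value for the critical mass ratio. We also make no claim about the periodic density modulation found in~\cite{GTP}.

We now fix the notation. Throughout, $h,\mu\le1$, and $c,C$ are positive constants independent of $h$, $\mu$ and the particle numbers. We write $L^2=L^2(\RR)$ and $\partial=d/dx$, and $\|\cdot\|_1$ is the trace norm. For a non-negative operator $\gamma=\sum_l|u_l\rangle\langle u_l|$ in $L^2$ we put
\[
\rho[\gamma]:=\sum_l|u_l|^2,\qquad\tau[\gamma]:=\sum_l|u_l'|^2.
\]

Let $\cF$ denote the fermionic Fock space. A \emph{state} is a density operator $\omega$ in $\cF(L^2)\otimes\cF(L^2)$ which commutes with both particle numbers, occupies finitely many sectors and has finite kinetic energy. In a state, the configuration $Y=(y_j)$ of the heavy particles is a random variable, and we denote the expectation by $\EE$. Let $\nu_Y:=h\sum_j\delta_{y_j}$, and let $\gamma_Y$ be the one-particle density matrix of the light particles conditioned on $Y$. For a pure state $\Psi$ this is the density matrix of the normalized function $\Psi(\cdot,Y)$. The Pauli principle gives $0\le\gamma_Y\le1$. With $\widetilde\gamma$ the one-particle density matrix of the heavy particles, we define
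\begin{gather*}
\gamma:=\EE\gamma_Y,\qquad\rho:=\rho[\gamma],\qquad\tau:=\tau[\gamma],\qquad\rho_Y:=\rho[\gamma_Y],\qquad\tau_Y:=\tau[\gamma_Y],\\
n:=\EE\nu_Y=h\rho[\widetilde\gamma],\qquad t:=\pi^{-2}h^3\tau[\widetilde\gamma]+\mu n,\qquad w:=\EE(\rho_Y\nu_Y).
\end{gather*}
Finally, set
\[
\lambda:=\frac16,\qquad\cE(\omega):=\int_\RR(\tau+\lambda\rho+t-w),\qquad F(K):=G_\mu(K)+\lambda K.
\]
Then $\cE(\omega)$ is the expectation of $\bigoplus_{K,N}(H_{K,N}+\lambda K+\mu hN)$.

Our test states are produced by two operations.

\emph{Contractions.} This is the localization in Fock space of \cite{DG,Le}. Let $\mathfrak h$ be a direct sum of finitely many copies of $L^2$, each carrying a state. Since $\cF(\mathfrak h_1\oplus\mathfrak h_2)\simeq\cF(\mathfrak h_1)\otimes\cF(\mathfrak h_2)$, the tensor product of these states is a state over $\mathfrak h$, whose one-particle density matrices are direct sums. Let $T:\mathfrak h\to L^2$ be a contraction which is also bounded in the $H^1$ norms. Apply the isometry $f\mapsto\big(Tf,(1-T^*T)^{1/2}f\big)$ to each particle of one species, and trace out the Fock space over the second component. No particle number increases. The one-particle density matrix of this species is conjugated by $T$. The same holds, in the corresponding variable, for the light--heavy two-particle density matrix, which determines $w$.

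For instance, let $0\le\chi\le1$ be smooth with $\chi'$ compactly supported. Applying the multiplication by $\chi$ to both species changes $\cE$ by
\begin{equation}\label{eq-cut}
\int_\RR\Big(-(1-\chi^2)(\tau+\lambda\rho+t)+(1-\chi^4)w-\chi\chi''(\rho+\pi^{-2}h^2n)\Big).
\end{equation}
Applying it to the heavy particles only changes $\cE$ by
\begin{equation}\label{eq-cuth}
-\int_\RR\Big((1-\chi^2)(t-w)+\pi^{-2}h^2\chi\chi''n\Big).
\end{equation}

\emph{Filling an interval.} Let $\varrho\ge0$ be continuous on a compact interval $I$, and let $\varrho_h\to\varrho$ uniformly on $I$. Form a Slater determinant of heavy particles from all Dirichlet eigenfunctions of $-\pi^{-2}h^2\partial^2-\varrho$ on $I$ with negative eigenvalues. By Weyl's law there are $\cO(h^{-1})$ of them, and the densities of this determinant satisfy
\begin{equation}\label{eq-fill}
\int_I(t-\varrho_hn)\to-\frac23\int_I\varrho^{3/2}\quad\text{as }h,\mu\to0.
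\end{equation}

The value of $\lambda$ was chosen so that test states are allowed to lose light particles.

\begin{prop}\label{prop-var}
If $h$ and $\mu$ are small enough, then $F(K)\le0$ for all $K$, and every state $\omega$ with at most $K$ light particles satisfies $\cE(\omega)\ge F(K)$.
\end{prop}

\begin{proof}
The function $u(x)=\frac32k^2\cosh^{-2}(kx/2)$ with $k=6^{-1/3}$ is normalized in $L^2$. Using \eqref{eq-fill} with $\varrho=u^2$ on large intervals we get
\[
\limsup_{h,\mu\to0}G_\mu(1)\le\int_\RR\Big(u'^2-\frac23u^3\Big)=-\frac35\,6^{-2/3}<-\frac16.
\]
Hence $F(1)<0=F(0)$, and $F$ is non-increasing by subadditivity.
\end{proof}

From now on $h$ and $\mu$ are assumed to be this small. If Theorem~\ref{thm1} were false, it would fail with $h_0=\mu_0=\sigma=1/j$ for every $j$. It is therefore enough to prove the following assertion.

\begin{prop}\label{prop-main}
Every sequence of parameters $(h,\mu,K_1,K_2)$ with $h,\mu\to0$ and $K_1,K_2\ge1$ has a subsequence along which
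\[
\limsup\big(F(K_1+K_2)-F(K_1)-F(K_2)\big)<0.
\]
\end{prop}

Nothing is assumed here about the growth of $K_1$ and $K_2$. Section~\ref{sec-loc} contains local bounds which do not depend on the size of the system. In Section~\ref{sec-edge} we pass to the limit near the end of a cluster. In Section~\ref{sec-glue} we construct a contraction which joins two limit objects with a gain of energy. In Section~\ref{sec-var} we apply it to the many-body states and prove Proposition~\ref{prop-main} and Theorem~\ref{thm2}.

\section{Local estimates}\label{sec-loc}

\begin{lemma}\label{lem-loc}
{\rm(a)} For any state and any interval $I$ of length $\ell$,
\[
\int_It\ge\frac1{3\ell^2}\,\EE\big(\nu_Y(I)-h\big)_+^3\ge\frac1{3\ell^2}\Big(\int_In-h\Big)_+^3.
\]
{\rm(b)} If $|I|=1$ and $0\le\gamma\le1$, then
\[
\sup_I\rho[\gamma]\le b+2\Big(b\int_I\tau[\gamma]\Big)^{1/2},\qquad b:=\min\Big\{1,\int_I\rho[\gamma]\Big\}.
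\]
{\rm(c)} For any state, $|I|=1$ and $\eps>0$,
\[
\int_Iw\le\eps\int_I(\tau+t)+C_\eps\min\Big\{1,\int_I\rho,\int_In\Big\}.
\]
\end{lemma}

\begin{proof}
(a) Decompose the configuration space according to the set of heavy particles lying in $I$. The Neumann Laplacian for $q\ge1$ fermions in $I$ is bounded below by $\pi^2\ell^{-2}\sum_{j<q}j^2\ge\pi^2\ell^{-2}(q-1)^3/3$. This gives the first inequality, and the second is Jensen's.

(b) For $x\in I$ and $\eta>0$ the form $\eta\|u'\|^2-|u(x)|^2$ on $H^1(I)$ is bounded below by $-(1+\eta^{-1})\|u\|^2$. It has at most one negative eigenvalue, being non-negative on a subspace of codimension one. Since $0\le\one_I\gamma\one_I\le1$, these two facts give
\[
\rho[\gamma](x)\le\eta\int_I\tau[\gamma]+(1+\eta^{-1})b,
\]
and it remains to optimize in $\eta$.

(c) Put $s=\nu_Y(I)$ and $b_Y=\min\{1,\int_I\rho_Y\}$. By (b),
\[
\int_I\rho_Y\,d\nu_Y\le\eps\int_I\tau_Y+b_Y\Big(s+\frac{s^2}\eps\Big)\le\eps\int_I\tau_Y+\frac\eps3(s-1)_+^3+C_\eps b_Y\min\{1,s\}.
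\]
Take the expectation and use (a).
\end{proof}

Summing (c) over unit intervals, with $\eps=1$ and $\mu=0$, we obtain
\begin{equation}\label{eq-stab}
E(K,N)\ge-C\min\{K,hN\}.
\end{equation}

\begin{lemma}\label{lem-apr}
Let $\omega$ have at most $K$ light particles and satisfy $\cE(\omega)\le F(K)+1$. Then, for every unit interval $I$,
\[
\int_I(\tau+t+n+w)+\sup_I\rho+\EE\|\rho_Y\|_{H^1(I)}\le C.
\]
\end{lemma}

\begin{proof}
Let $a<\infty$ be the supremum of $\int_I(\tau+t)$ over all unit intervals. Given $I$, take $\chi$ equal to $0$ on $I$ and to $1$ outside the concentric interval $I^*$ of length $3$. Proposition~\ref{prop-var} and \eqref{eq-cut} give
\[
\int_I(\tau+t)\le1+C\int_{I^*}(w+\rho+n).
\]
By the three parts of Lemma~\ref{lem-loc}, the last integral is at most $\eps a+C_\eps$ for any $\eps>0$. Hence $a\le a/2+C$. The other bounds follow from Lemma~\ref{lem-loc} and from $|\rho_Y'|^2\le4\rho_Y\tau_Y$, which yields $\|\rho_Y\|_{H^1(I)}\le C(1+\int_I\tau_Y)$.
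\end{proof}

We also need a standard compactness property. Here and below, sequences are labeled by $h$.

\begin{lemma}\label{lem-comp}
Let $0\le\gamma_h\le1$ converge weakly to $\gamma$, and let $\tau[\gamma_h]$ be bounded in $L^1_{\rm loc}$. Then $\rho[\gamma_h]\to\rho[\gamma]$ locally uniformly, and
\[
\int\varphi^2\tau[\gamma]\le\liminf\int\varphi^2\tau[\gamma_h]
\]
for every smooth real $\varphi$. For bounded $I$ and $j=0,1$, the operators $\one_I\partial^j\gamma_h$ converge to $\one_I\partial^j\gamma$ weakly in the Hilbert--Schmidt class.
\end{lemma}

\begin{proof}
For an orthonormal basis $(f_l)$ of functions in $C_c^\infty$ one has $\int\varphi^2\tau[\gamma]=\sum_l\langle(\varphi f_l)',\gamma(\varphi f_l)'\rangle$, so the inequality follows from Fatou's lemma.

By Lemma~\ref{lem-loc}(b), the functions $\rho[\gamma_h]$ are bounded in $L^\infty_{\rm loc}$, and hence in $H^1_{\rm loc}$. For real $\chi\in C_c^\infty$ the operators $\chi\gamma_h\chi$ have bounded traces and kinetic energies. They converge in trace norm, because the Dirichlet Laplacian on a bounded interval has a compact resolvent. Thus the densities converge in $L^1_{\rm loc}$, and then locally uniformly.

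Finally, the operators $\one_I\partial^j\gamma_h$ are bounded in the Hilbert--Schmidt norm, and their kernels converge as distributions.
\end{proof}

\section{Limit states at the end of a cluster}\label{sec-edge}

We first show that, at a small cost in energy, one can fix the position of the end of a cluster and suppress the fluctuations of $\nu_Y$ around it. Let $L$ be the integer part of $h^{-1/10}$.

\begin{lemma}\label{lem-freeze}
For small $h$ and any $K\ge1$ there is a pure state $\Psi$ with $K$ light particles such that $\cE(\Psi)\le F(K)+CL^{-2}$, the inequality $|x_{(K)}|\le L$ holds on the support of $\Psi$, and almost surely
\[
\Big|\int f\,d\nu_Y-\int fn\Big|\le CL^{-2}\|f\|_{H^1}\quad\text{for all }f\in H^1_0(-3L,3L).
\]
\end{lemma}

\begin{proof}
Fix a real $\theta\in C_c^\infty(-1,1)$ with $\sum_{j\in\ZZ}\theta(s-j)^2=1$. Let $Q_l$ be finitely many Lipschitz functions on the configuration space, symmetric in each species. The IMS formula \cite{CFKS} for the partition of unity $\prod_l\theta(Q_l-j_l)$ shows that one of the normalized pieces of a given $\Psi$ has energy at most
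\begin{equation}\label{eq-ims}
\cE(\Psi)+C\sum_l\big\langle\Psi,(|\nabla_xQ_l|^2+h^3|\nabla_yQ_l|^2)\Psi\big\rangle.
\end{equation}
There are no cross terms, because $\sum_j(\theta\theta')(s-j)=0$. On the support of this piece each $Q_l$ varies by at most $2$.

Start with a pure state of energy at most $F(K)+L^{-2}$, and use the single function $Q=x_{(K)}/L$. After a translation we have a state with the first two properties. In particular, Lemma~\ref{lem-apr} applies to it.

Next put $\ell=L^{-6}$ and $\phi_l(y)=(1-|y/\ell-l|)_+$ for the integers $|l|\le3L/\ell$, and use $Q_l=L^9\int\phi_l\,d\nu_Y$. The additional cost in \eqref{eq-ims} is at most
\[
Ch^4L^{18}\ell^{-2}\int_{-4L}^{4L}n\le Ch^4L^{31}\le CL^{-9}.
\]
In the resulting state each $\int\phi_l\,d\nu_Y$ lies within $2L^{-9}$ of its mean $\int\phi_ln$. Summing over $l$ and using Lemma~\ref{lem-apr} again, we get $\nu_Y([-3L,3L])\le CL$ almost surely.

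A function $f\in H^1_0(-3L,3L)$ differs from its interpolant $\sum_lf(l\ell)\phi_l$ by at most $\ell^{1/2}\|f\|_{H^1}$ in the supremum norm. Therefore
\[
\Big|\int f\,d\nu_Y-\int fn\Big|\le C\big(L\ell^{1/2}+L\ell^{-1}L^{-9}\big)\|f\|_{H^1}\le CL^{-2}\|f\|_{H^1}.\qedhere
\]
\end{proof}

We call a non-zero operator $0\le\gamma\le1$ in $L^2$ an \emph{edge} if it has the following two properties:
\begin{itemize}
\item the density $\rho=\rho[\gamma]$ is bounded and continuous, and $\rho(x)\to0$ as $x\to+\infty$;
\item $\gamma$ commutes with $A:=-\partial^2-\sqrt\rho$, and $\gamma\le\one_{(-\infty,-\lambda]}(A)$.
\end{itemize}
An edge may have infinite trace, and it need not be a projection.

\begin{prop}\label{prop-edge}
Consider a sequence $(h,\mu,K)$ with $h,\mu\to0$ and $K\ge1$. Along a subsequence there are states $\Psi_h$ with $K$ light particles and $\cE(\Psi_h)=F(K)+o(1)$, whose density matrices $\gamma_h$ converge weakly to an edge $\gamma$ with density $\rho$. Moreover, $\int_Iw_h\to\int_I\rho^{3/2}$ for every bounded interval $I$, and
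\begin{equation}\label{eq-heavy}
\liminf\int_a^\infty(t_h-w_h)\ge-\frac23\int_a^\infty\rho^{3/2}\quad\text{for all }a\in\RR.
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha\in(0,1)$ be a small constant, to be fixed below. The state of Lemma~\ref{lem-freeze} has at least one light particle in $[-L,L]$ and none to the right of $L$. Translating it by at most $L$, we obtain a state $\Psi_h$ with
\[
\int_0^\infty\rho_h=\alpha,\qquad\rho_h=0\text{ on }[2L,\infty).
\]
For any random function $f_Y\in H^1_0(-2L,2L)$ it satisfies
\begin{equation}\label{eq-fact}
\Big|\EE\int f_Y\,d\nu_Y-\int n_h\,\EE f_Y\Big|\le CL^{-2}\,\EE\|f_Y\|_{H^1}.
\end{equation}
By Proposition~\ref{prop-var}, an operation which creates no light particles can lower $\cE(\Psi_h)$ by at most $CL^{-2}$. We use this fact in each of the three steps below.

\emph{Step 1: decay to the right.} Let $I\subset[0,\infty)$ be a unit interval and $s=\sup_I\rho_h$. Lemmata~\ref{lem-loc}(b) and~\ref{lem-apr} give $s\le C\alpha^{1/2}$ and $s\le\int_I(\tau_h+2\rho_h)$. By Lemma~\ref{lem-loc}(a) and Young's inequality,
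\[
\int_I\rho_hn_h\le sh+s\Big(3\int_It_h\Big)^{1/3}\le\frac12\int_It_h+(h+Cs^{1/2})s\le\frac12\int_I(\tau_h+\lambda\rho_h+t_h),
\]
provided $\alpha$ and $h$ are small. This fixes $\alpha$.

For integers $j\ge0$ put $a_j=\int_j^\infty(\tau_h+\lambda\rho_h+t_h)$. Take $\chi$ equal to $1$ on $(-\infty,j]$ and to $0$ on $[j+1,\infty)$. The function $f_Y=(1-\chi^4)\rho_Y$ satisfies $\EE\|f_Y\|_{H^1}\le CL$ by Lemma~\ref{lem-apr}, so \eqref{eq-fact} yields
\begin{equation}\label{eq-wt}
\int(1-\chi^4)w_h\le\frac{a_j}2+\frac CL.
\end{equation}
Now \eqref{eq-cut} gives $a_{j+1}\le a_j/2+C\int_j^{j+1}\rho_h+C/L$. Hence
\[
a_j\le C_1(a_j-a_{j+1})+C_1/L
\]
with a constant $C_1>1$. For $j=0$ this and Lemma~\ref{lem-apr} give $a_0\le C$. Iterating, and using \eqref{eq-wt} once more, we get with $q=1-1/C_1$
\begin{equation}\label{eq-tight}
\int_{j+1}^\infty(\rho_h+w_h)\le Cq^j+\frac CL.
\end{equation}

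Pass to a subsequence along which $\gamma_h\to\gamma$ weakly and $n_h$ converges vaguely to a measure $n$. By Lemmata~\ref{lem-apr} and~\ref{lem-comp}, $\rho_h\to\rho=\rho[\gamma]$ locally uniformly, and $\rho$ is bounded and uniformly continuous. By \eqref{eq-tight} we have $\int_0^\infty\rho=\alpha$. Thus $\gamma\ne0$, and $\rho$ tends to zero at $+\infty$.

\emph{Step 2: the heavy particles.} Lemmata~\ref{lem-loc}(a) and~\ref{lem-apr} show that $n$ has no atoms. Apply Lemma~\ref{lem-loc}(a) to the pieces of a partition of a compact interval $I$. Letting first $h$ and then the mesh tend to zero, we find
\[
n\in L^3(I),\qquad\liminf\int_It_h\ge\frac13\int_In^3.
\]
By \eqref{eq-fact} with $f_Y=\varphi\rho_Y$ and $\varphi\in C_c^\infty$, we have $w_h\to\rho n$ vaguely. Note that
\[
r:=\tfrac13n^3-\rho n+\tfrac23\rho^{3/2}\ge0,
\]
with equality only where $n=\sqrt\rho$. Together with \eqref{eq-tight} these facts prove \eqref{eq-heavy}.

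Let $I_\eps$ be the $\eps$-neighborhood of $I$. Apply to the heavy particles a cut-off equal to $0$ on $I$ and to $1$ outside $I_\eps$, and then fill $I$ with $\varrho=\rho$. By \eqref{eq-cuth} and \eqref{eq-fill}, the upper limit of the change of energy is at most
\[
-\int_Ir+\int_{I_\eps\setminus I}\rho n.
\]
This must be non-negative for all $\eps>0$. Hence $n=\sqrt\rho$, which also gives the asserted limit of $w_h$.

\emph{Step 3: the light particles.} Let $f\in C_c^\infty$ with $\|f\|=1$, and let $z$ be a complex number with $|1-z|\le1$. Apply the contraction $1-z|f\rangle\langle f|$ to the light particles. It changes $\gamma_Y$ by
\[
-z|f\rangle\langle\gamma_Yf|-\bar z|\gamma_Yf\rangle\langle f|+|z|^2\langle f,\gamma_Yf\rangle|f\rangle\langle f|.
\]
We have $|\gamma_Yf|^2\le\rho_Y$ and $|(\gamma_Yf)'|^2\le\tau_Y$. The change of $\rho_Y$ thus has a fixed compact support and a bounded expected $H^1$ norm, and \eqref{eq-fact} applies to it. By the same bounds, $\gamma_hf\to\gamma f$ weakly in $H^1_{\rm loc}$ and locally uniformly. Consequently, the change of energy converges to
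\[
-2\operatorname{Re}\big(z\langle\gamma f,(A+\lambda)f\rangle\big)+|z|^2\langle f,\gamma f\rangle\langle f,(A+\lambda)f\rangle,
\]
and this limit is non-negative.

Letting $z\to0$ along all rays of the open right half-plane, we conclude that $\langle\gamma f,(A+\lambda)f\rangle$ is real and non-positive. By density this holds for all $f\in H^2(\RR)$. Reality and polarization give $\langle\gamma f,Af_1\rangle=\langle Af,\gamma f_1\rangle$ for $f,f_1\in H^2(\RR)$, so $\gamma$ commutes with $A$. The sign then shows that $\gamma$ vanishes on the range of $\one_{(-\lambda,\infty)}(A)$.
\end{proof}

\section{Gluing operators}\label{sec-glue}

Let $\gamma$ be an edge. Denote by $k>0$ the largest number such that
\[
\gamma\le P:=\one_{(-\infty,-k^2]}(A).
\]
As in \cite{GLN}, we need two-sided bounds on this decay rate.

\begin{lemma}\label{lem-k}
For every edge one has $1/6\le k^2<1/2$.
\end{lemma}

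\begin{proof}
The lower bound is part of the definition. Put $v=\sup\sqrt\rho$. Then $A+v\ge-\partial^2$, and in particular $v\ge k^2$. For every $s>0$,
\[
\gamma\le P\le(s^2+v-k^2)(A+v+s^2)^{-1}\le(s^2+v-k^2)(-\partial^2+s^2)^{-1}.
\]
The last resolvent has the constant density $1/(2s)$. Comparing the densities and optimizing in $s$ gives $v^2\le(v-k^2)^{1/2}$. Hence $k^2\le v-v^4\le3\cdot4^{-4/3}<1/2$.
\end{proof}

In the rest of this section the constants may depend on the edges and on the parameter $\eps$.

The projection $P$ is bounded from $L^2$ to $H^2(\RR)$. Hence $(Pf)(x)=\langle p(x),f\rangle$ for a $C^1$ function $p:\RR\to\ran P$, and both $p$ and $p'$ are bounded. Let $B:=(-A)^{1/2}$ on $\ran P$. This operator is bounded, $B\ge k$, and
\begin{equation}\label{eq-ode}
p''(x)=\big(B^2-\sqrt{\rho(x)}\big)p(x),\qquad\rho(x)=\langle p(x),\gamma p(x)\rangle.
\end{equation}

\begin{lemma}\label{lem-tail}
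For any $\eps\in(0,k)$ and all sufficiently large $x$,
\[
\|p(x)\|+\|p'(x)\|\le Ce^{-(k-\eps)x},\qquad\rho(x)\ge ce^{-2(k+\eps)x}.
\]
If a bounded function $\varphi$ vanishes near $-\infty$, then $\varphi P$ and $\varphi\partial P$ are of trace class.
\end{lemma}

\begin{proof}
Let $\Theta$ be a bounded operator in $\ran P$ which commutes with $B$ and has its range in that of $\one_{[k,k']}(B)$. Then $u=\Theta p$ solves the differential equation in \eqref{eq-ode}. On a right half-line where $\sqrt\rho\le k^2$, the function $\|u\|^2$ is convex and bounded, hence non-increasing. The bounded function $v=u'+Bu$ satisfies $v'=Bv-\sqrt\rho\,u$, and therefore
\[
v(x)=\int_x^\infty e^{-(s-x)B}\sqrt{\rho(s)}\,u(s)\,ds.
\]
It follows that $\|v(x)\|\le o(1)\|u(x)\|$ as $x\to+\infty$, and so
\[
-\big(k'+o(1)\big)\|u\|^2\le\tfrac12\big(\|u\|^2\big)'\le-\big(k-o(1)\big)\|u\|^2.
\]

The choice $\Theta=1$, $k'=\|B\|$ gives the upper bounds. For the lower bound take $k'=k+\eps/2$ and $\Theta=\gamma^{1/2}\one_{[k,k']}(B)$, which is non-zero by the maximality of $k$. The values of $p$ span a dense subspace of $\ran P$, so $u\not\equiv0$. By uniqueness for the differential equation, $u$ does not vanish identically on any half-line. The claim now follows from $\rho\ge\|u\|^2$.

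For the last assertion put $b=k/2<1$. The upper bound shows that $e^{bx}P$ is Hilbert--Schmidt. So is $e^{bx}(1-\partial^2)P=e^{bx}P(1+A)P+\sqrt\rho\,e^{bx}P$. For $j=0,1$ the operator $\varphi\partial^j(1-\partial^2)^{-1}e^{-bx}$ is Hilbert--Schmidt as well, since its kernel is bounded by $|\varphi(x)|e^{-|x-y|-by}$. The product of these two operators is $\varphi\partial^jP$.
\end{proof}

Now let two edges be given. Let $\gamma_1$ be the first one, and let $\gamma_2$ be the image of the second under the reflection $x\mapsto R-x$. We use the corresponding notation $\rho_i$, $k_i$, $P_i$, $p_i$, and put
\[
\Gamma:=\gamma_1\oplus\gamma_2,\qquad\Pi:=P_1\oplus P_2.
\]
Fix smooth functions $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $(-\infty,0]$ and $\chi_2=1$ on $[1,\infty)$. They define a contraction
\[
T_0:L^2\oplus L^2\to L^2,\qquad T_0(f_1,f_2)=\chi_1f_1+\chi_2f_2.
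\]
For a contraction $T$ between the same spaces we set
\[
D(T):=\int_\RR\big(\mathfrak e[T\Gamma T^*]-\mathfrak e[\gamma_1]-\mathfrak e[\gamma_2]\big),\qquad
\mathfrak e[\gamma]:=\tau[\gamma]+\lambda\rho[\gamma]-\tfrac23\rho[\gamma]^{3/2},
\]
provided the integral converges absolutely.

\begin{prop}\label{prop-glue}
There are $R>0$, $\Lambda>1$ and a contraction $T=T_0+W$ such that $W$ and $\partial W$ are of trace class, $W=\one_{(-\Lambda,\Lambda)}W$, and $D(T)<0$.
\end{prop}

\begin{proof}
\emph{Step 1: orthogonalization.} Put $k=\min\{k_1,k_2\}$ and $\bar k=k_1k_2/(k_1+k_2)$. Lemma~\ref{lem-k} gives $\max\{k_1,k_2\}<2k$, which is equivalent to $3\bar k<2k$. Fix $\eps>0$ such that
\begin{equation}\label{eq-eps}
3(\bar k+\eps)<2(k-2\eps),
\end{equation}
and let $\eta=e^{-(k-2\eps)R}$. In this step the constants do not depend on $R$. By Lemma~\ref{lem-tail} and the boundedness of $p_i$ and $p_i'$,
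\begin{equation}\label{eq-over}
\int_\RR\big(\|p_1\|\,\|p_2\|+\|p_1'\|\,\|p_2'\|\big)dx\le C\eta.
\end{equation}

Define $S(f_1,f_2)=P_1f_1+P_2f_2$. Then $S^*S=\Pi+X$, where $X$ is off-diagonal with the entries $P_1P_2$ and $P_2P_1$. Since $P_1P_2=\int|p_1(x)\rangle\langle p_2(x)|\,dx$, we have $\|X\|_1\le C\eta$. For large $R$ the operator
\[
V:=S(1+X)^{-1/2}
\]
is thus well defined, and $V^*V=\Pi$. Expanding the square root gives
\[
V\Gamma V^*=\gamma_1+\gamma_2+SZS^*+SZ'S^*,\qquad Z=-\tfrac12(X\Gamma+\Gamma X),\quad\|Z'\|_1\le C\eta^2.
\]

The operator $Z$ is off-diagonal and $\|Z\|\le C\eta$. Its contributions to the densities $\rho$ and $\tau$ are bounded pointwise by $C\eta\|p_1\|\|p_2\|$ and $C\eta\|p_1'\|\|p_2'\|$, respectively. By \eqref{eq-over} they are $\cO(\eta^2)$ in $L^1(\RR)$. The same is true for the contributions of $Z'$, because $S$ and $\partial S$ are bounded uniformly in $R$. The densities $\rho[V\Gamma V^*]$, $\rho_1$, $\rho_2$ are uniformly bounded, and hence
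\[
D(V)\le C\eta^2-\frac23\int_\RR\Big((\rho_1+\rho_2)^{3/2}-\rho_1^{3/2}-\rho_2^{3/2}\Big).
\]
The integrand is at least $(2^{3/2}-2)\min\{\rho_1,\rho_2\}^{3/2}$. On the unit interval centered at $k_2R/(k_1+k_2)$ both densities exceed $ce^{-2(\bar k+\eps)R}$, by Lemma~\ref{lem-tail}. Thus
\[
D(V)\le Ce^{-2(k-2\eps)R}-ce^{-3(\bar k+\eps)R}.
\]
By \eqref{eq-eps} we can fix $R$ so large that $D(V)<0$.

\emph{Step 2: extension.} Put
\[
T_1:=V+(1-VV^*)T_0(1-\Pi).
\]
The two terms act on orthogonal subspaces and have orthogonal ranges, so $T_1$ is a contraction. As $\Gamma=\Pi\Gamma\Pi$, we have $D(T_1)=D(V)$. Moreover,
\[
W_1:=T_1-T_0=S\big((1+X)^{-1/2}-1\big)+(S-T_0\Pi)-S(1+X)^{-1}S^*T_0(1-\Pi).
\]
We claim that $W_1$ and $\partial W_1$ are of trace class. For the first term this holds because $X$ is of trace class and $\partial S$ is bounded. The second term has the components $(1-\chi_i)P_i$, to which Lemma~\ref{lem-tail} applies. In the third term, $S^*T_0(1-\Pi)$ has the entries $P_i\chi_j(1-P_j)$. For $i\ne j$ they are of trace class by Lemma~\ref{lem-tail}. For $i=j$ they equal $-P_i(1-\chi_i)(1-P_i)$, and the lemma applies again.

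\emph{Step 3: cut-off.} Take $\zeta_1\in C_c^\infty(-1,1)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ near the origin. Let $\zeta(x)=\zeta_1(x/\Lambda)$ and $\widetilde\zeta=(1-\zeta^2)^{1/2}$. Since $T_0$ commutes with multiplication operators,
\[
T:=T_0+\zeta W_1\zeta=\zeta T_1\zeta+\widetilde\zeta\,T_0\widetilde\zeta.
\]
The second expression and the Cauchy--Schwarz inequality show that $T$ is a contraction.

As $\Lambda\to\infty$ we have $\|\partial^j(T-T_1)\|_1\to0$ for $j=0,1$, while the operators $\partial^jT_1\Gamma^{1/2}=\partial^jV\Gamma^{1/2}$ are bounded. Therefore $\rho[T\Gamma T^*]-\rho[T_1\Gamma T_1^*]$ and $\tau[T\Gamma T^*]-\tau[T_1\Gamma T_1^*]$ tend to zero in $L^1(\RR)$. The functions $\rho[T\Gamma T^*]$ stay uniformly bounded, because $T\Gamma^{1/2}$ is uniformly bounded as a map into $H^1(\RR)$. Hence $D(T)\to D(V)<0$, and it suffices to take $\Lambda$ large.
\end{proof}

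\section{Applying the variational principle}\label{sec-var}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Apply Proposition~\ref{prop-edge} to $K_1$ and to $K_2$, along a common subsequence. For the two resulting edges choose $R$, $\Lambda$ and $T=T_0+W$ as in Proposition~\ref{prop-glue}; they do not depend on $h$. Let $\Psi_{1,h}$ be the first state, and let $\Psi_{2,h}$ be the image of the second under $x\mapsto R-x$. Then $\Gamma_h:=\gamma_{1,h}\oplus\gamma_{2,h}$ converges weakly to $\Gamma$. Lemma~\ref{lem-comp}, applied to $T\Gamma_hT^*$, shows that
\[
\varrho_h:=\rho[T\Gamma_hT^*]\to\varrho:=\rho[T\Gamma T^*]\quad\text{locally uniformly}.
\]

Let $\Phi_h$ be the Slater determinant of heavy particles from \eqref{eq-fill}, for this $\varrho$ and $I=[-\Lambda,\Lambda]$. Given $\eps>0$, choose a smooth $0\le\xi_1\le1$ equal to $1$ on $(-\infty,-\Lambda-\eps]$ and to $0$ on $[-\Lambda,\infty)$, and put $\xi_2(x)=\xi_1(-x)$. Starting from $\Psi_{1,h}\otimes\Psi_{2,h}$, apply $T$ to the light particles and the contraction $(f_1,f_2)\mapsto\xi_1f_1+\xi_2f_2$ to the heavy ones. This leaves no heavy particle in $I$, and we fill $I$ with $\Phi_h$. The resulting state $\omega_h$ has at most $K_1+K_2$ light particles. By Proposition~\ref{prop-var},
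\begin{equation}\label{eq-test}
F(K_1+K_2)-F(K_1)-F(K_2)\le\cE(\omega_h)-\cE(\Psi_{1,h})-\cE(\Psi_{2,h})+o(1).
\end{equation}
Write the difference of energies on the right as $\Delta_h+\Delta_h'$, where $\Delta_h$ comes from $\tau+\lambda\rho$ and $\Delta_h'$ from $t-w$.

For the light particles we have
\begin{align*}
\Delta_h={}&-\sum_{i=1}^2\int_\RR\Big((1-\chi_i^2)(\tau_{i,h}+\lambda\rho_{i,h})+\chi_i\chi_i''\rho_{i,h}\Big)\\
&+\sum_{j=0}^1\lambda^{1-j}\Big(2\operatorname{Re}\Tr\big[\partial^jW(\one_I\partial^jT_0\Gamma_h)^*\big]+\Tr\big[\partial^jW\,\Gamma_h(\partial^jW)^*\big]\Big).
\end{align*}
By Lemma~\ref{lem-comp} and Fatou's lemma, the first line is upper semicontinuous and the second line converges. The same identity holds with $\Gamma$ in place of $\Gamma_h$. Hence
\begin{equation}\label{eq-d1}
\limsup\Delta_h\le\int_\RR\Big(\tau[T\Gamma T^*]-\tau[\gamma_1]-\tau[\gamma_2]+\lambda(\varrho-\rho_1-\rho_2)\Big).
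\end{equation}

For the heavy particles, observe that $T(f_1,f_2)$ coincides with $f_1$ on $(-\infty,-\Lambda]$ and with $f_2$ on $[\Lambda,\infty)$. The particles of $\Phi_h$ are independent of all the others. The interaction density of $\omega_h$ is therefore exactly
\[
\xi_1^2w_{1,h}+\xi_2^2w_{2,h}+\varrho_hn_{\Phi_h},
\]
and so
\[
\Delta_h'=\int_I(t_{\Phi_h}-\varrho_hn_{\Phi_h})-\sum_{i=1}^2\int_\RR\Big((1-\xi_i^2)(t_{i,h}-w_{i,h})+\pi^{-2}h^2\xi_i\xi_i''n_{i,h}\Big).
\]
The terms containing $h^2$ tend to zero by Lemma~\ref{lem-apr}. On the two transition intervals of length $\eps$ we use $t_{i,h}\ge0$ and the convergence of $w_{i,h}$. For the remaining terms we use \eqref{eq-fill} and \eqref{eq-heavy}. This gives
\begin{align*}
\limsup\Delta_h'&\le-\frac23\Big(\int_{-\Lambda}^\Lambda\varrho^{3/2}-\int_{-\Lambda}^\infty\rho_1^{3/2}-\int_{-\infty}^\Lambda\rho_2^{3/2}\Big)+C\eps\\
&=-\frac23\int_\RR\big(\varrho^{3/2}-\rho_1^{3/2}-\rho_2^{3/2}\big)+C\eps.
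\end{align*}
Add \eqref{eq-d1} and let $\eps\to0$. The upper limit of the left-hand side of \eqref{eq-test} is then at most $D(T)<0$.
\end{proof}

This proves Theorem~\ref{thm1}. It remains to deduce the properties of the clusters.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may assume that $\sigma\le1$ and that Proposition~\ref{prop-var} holds for $h\le h_0$, $\mu\le\mu_0$. Take $\mu=\mu_0$. By \eqref{eq-stab}, the infimum defining $G_\mu(K)$ is attained at some $N$. Write $E=E(K,N)$. Since $E+\mu hN=G_\mu(K)\le-\lambda K$, the bound \eqref{eq-stab} gives $-CK\le E\le-\lambda K$ and $cK\le hN\le CK$.

(i) Split the system into two non-empty parts $(K_1,N_1)$ and $(K_2,N_2)$. If $K_1,K_2\ge1$, then Theorem~\ref{thm1} gives
\[
E(K_1,N_1)+E(K_2,N_2)\ge G_\mu(K_1)+G_\mu(K_2)-\mu hN\ge E+\sigma.
\]
If, say, $K_2=0$, then $N_1<N$, and the choice of $N$ gives $E(K,N_1)\ge E+\mu h$.

By the HVZ theorem, the essential spectrum in the center of mass frame is bounded below by the least of these two-cluster energies. The geometric proof of this bound \cite[Chapter~3]{CFKS} applies to our forms. Indeed, the partition of unity can be chosen symmetric within each cluster, and the interaction between the clusters vanishes on the support of the corresponding piece. This proves (i).

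(ii) Let $1\le i<K$. Suppose that a normalized function $\Phi$ in the form domain of $H_{K,N}$ is supported in $\{x_{(i)}\le a,\ x_{(i+1)}\ge a+1\}$ for some $a$. We claim that, for small $h$,
\begin{equation}\label{eq-gap}
\cE(\Phi)\ge F(K)+3\sigma/4.
\end{equation}
We may assume $\cE(\Phi)\le F(K)+1$, so that Lemma~\ref{lem-apr} applies. The cut-offs $\chi_1(\cdot-a)$ and $\chi_2(\cdot-a)$, each applied to both species, produce two states with $i$ and $K-i$ light particles. Since $\rho=w=0$ on $(a,a+1)$, formula \eqref{eq-cut} shows that their energies add up to $\cE(\Phi)+\cO(h^2)$. This sum is at least $F(i)+F(K-i)\ge F(K)+\sigma$, and \eqref{eq-gap} follows.

Now apply \eqref{eq-ims} with $Q=x_{(i)}/L_0$, where $L_0\ge1$ is a constant so large that the cost is at most $\sigma/4$. In view of \eqref{eq-gap}, we obtain $H_{K,N}\ge E+\sigma/2$ on functions supported in $\{d_i\ge3L_0\}$. The same bound holds in the center of mass frame, as one sees by multiplying by a slowly varying function of the center of mass.

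We conclude by Agmon's argument \cite{Ag}. Let $\Psi$ be a normalized eigenfunction, let $b=\sqrt\sigma/4$, and put
\[
f(s)=\big(e^{b(\min\{s,s_0\}-3L_0)}-1\big)_+,\qquad s_0>3L_0.
\]
Then $|f'|\le b(f+1)$, and the eigenvalue equation gives
\[
\frac\sigma2\|f(d_i)\Psi\|^2\le2\|f'(d_i)\Psi\|^2\le\frac\sigma4\big(\|f(d_i)\Psi\|^2+1\big).
\]
Hence $\|f(d_i)\Psi\|\le1$. Letting $s_0\to\infty$ we get $\langle e^{2bd_i}\rangle\le C$. In particular $\langle d_i\rangle\le C$, and summation over $i$ gives the upper bound on the length.

For the lower bound let $K\ge2$, and multiply $\Psi$ by a normalized function of the center of mass with kinetic energy at most $1$. Lemma~\ref{lem-loc}(c) with $\eps=1/2$ gives $\int_\RR\tau\le CK$. The function $\Psi$ vanishes where $d_i=0$, so Hardy's and Jensen's inequalities yield
\[
\frac{(K-1)^3}{\langle x_{(K)}-x_{(1)}\rangle^2}\le\sum_{i=1}^{K-1}\langle d_i^{-2}\rangle\le4\int_\RR\tau\le CK.
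\]
This is the required estimate.
\end{proof}

\end{document}
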